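\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ma}{\operatorname{M}}
\newcommand{\Bic}{\operatorname{Bic}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{$H$-units of integral group rings via dihedral sections}
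\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Janssens, Jespers and Schnabel introduced the $H$-units of the integral group ring of a finite group. They showed that these units form free groups of explicit large rank, up to a factor $C_2$ in the smallest case. For $2$-groups, they also showed that $H$-units make up for the failure of the bicyclic units in the components $\Ma_2(\Q)$. Their proofs go through the decomposition and the units of twisted group rings. We give short proofs of both theorems that use neither twisted group rings nor cohomology. The point is that a non-trivial $H$-unit is constant, up to its term $1$, on the cosets of a subgroup with quotient $D_8$. Its integrality and its determinant can then be read off from a single formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group. A long-standing problem asks for units of $\Z G$, given by formulas in the elements of $G$, that generate a subgroup of finite index in $\U(\Z G)$. One usually splits it along the reduced norm $\nr$, taken in each simple component of $\Q G$. The image of $\nr$ is covered, up to finite index, by the Bass units \cite{Bass}. For its kernel $\SL_1(\Z G)$ the classical candidates are the \emph{bicyclic units}
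\[
1+(1-t)x\wt t\quad\text{and}\quad 1+\wt t x(1-t)\qquad(t,x\in G),
\]
where $\wt t$ is the sum of the elements of $\langle t\rangle$. They generate a group $\Bic(G)$, and together with the Bass units a group $\mathcal B(G)$.

By work of Ritter--Sehgal \cite{RS} and Jespers--Leal \cite{JL93}, $\Bic(G)$ has finite index in $\SL_1(\Z G)$ for large classes of groups. The main obstacles are the \emph{exceptional} components of $\Q G$. These are the non-commutative division algebras other than the totally definite quaternion algebras, and the algebras $\Ma_2(D)$ where $D$ is $\Q$, an imaginary quadratic field or a totally definite quaternion algebra with centre $\Q$.

\medskip
\noindent\emph{The $H$-units and their structure.}
To deal with $\Ma_2(\Q)$, Janssens, Jespers and Schnabel \cite{JJS} attach to suitable triples $(g,h,Q)$ a set $\HH(g,h,Q)$ of elements $v_{(x_1,x_2,y_1,y_2)}$, called $H$-units. The construction is recalled in Definition~\ref{def}. Their main theorem is the following.

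\begin{maintheorem}[{\cite[Theorem 10.6]{JJS}}]\label{thmA}
Let $(g,h,Q)$ be a triple in $G$ and put $m=o(gQ)\,|Q|$.
\begin{enumerate}
\item The set $\HH(g,h,Q)$ is a finitely generated subgroup of $\SL_1(\Z G)$, in which the inverse of $v_{(x_1,x_2,y_1,y_2)}$ is $v_{(-x_1,-x_2,y_2,y_1)}$.
\item This group is trivial exactly when $[g,h]\in\langle g\rangle Q$.
\item If it is non-trivial and $m=2$, it is isomorphic to $F_3\times C_2$.
\item If it is non-trivial and $m>2$, it is free of rank
\[
1+\frac{m^3}{6}\prod_{p\mid m}\Bigl(1-\frac1{p^2}\Bigr),
\]
where $p$ runs through the primes dividing $m$.
\end{enumerate}
\end{maintheorem}

Write $\HH(G)$ for the group generated by the $H$-units of all triples in $G$. The principal application of Theorem~\ref{thmA} is to the problem above.

\begin{maintheorem}[{\cite[Theorem 10.11]{JJS}}]\label{thmB}
Let $G$ be a finite $2$-group, and suppose that every exceptional component of $\Q G$ is isomorphic to $\Ma_2(\Q)$. Then $\langle\Bic(G),\HH(G)\rangle$ has finite index in $\SL_1(\Z G)$, and $\langle\mathcal B(G),\HH(G)\rangle$ has finite index in $\U(\Z G)$.
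\end{maintheorem}

\medskip
\noindent\emph{A proof without twisted group rings.}
The proof of Theorem~\ref{thmA} in \cite{JJS} passes to a twisted group algebra of $\langle gQ\rangle\times\langle hQ\rangle$. It splits this algebra into twisted group algebras of $C_2\times C_2$ over cyclotomic fields, by the decomposition theorem of \cite[Section 3]{JJS}, and locates the $H$-units in one summand. It then uses the description of the units of a twisted group ring $\Z^\alpha[C_2\times C_2]$ and of their congruence subgroups \cite[Section 8]{JJS}, together with Kurosh's theorem. Twisted group rings are presented there as essential to the argument.

We replace all of this by two observations.
\begin{enumerate}
\item The sums defining an $H$-unit collapse to sums over cosets of $N=\langle g^2\rangle Q$. In the non-trivial case $\langle g,h,Q\rangle/N\cong D_8$, and the $H$-unit is read directly in the two-dimensional representation of $D_8$.
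\item The resulting matrices form the kernel of a homomorphism from the principal congruence subgroup $\Gamma(m)$ onto $\Z/2\Z$.
\end{enumerate}
Beyond these, Theorem~\ref{thmA} needs only textbook facts on $\SL_2$ and Schreier's index formula. It is proved in Section~\ref{secA}, and Theorem~\ref{thmB} is deduced in Section~\ref{secB}. No result of \cite{JJS} is used. The other topics of that paper, namely twisted group rings for their own sake and the abelianisation of $\U(\Z G)$, are not treated here.

\medskip
\noindent\emph{Earlier work.}
The matrix form \eqref{matrix} of an $H$-unit, the group $V_m$, and the plan of finding its rank from its index in $\Gamma(2)$ all come from \cite{JJS}. So does the component-by-component plan for Theorem~\ref{thmB}. Describing units of $\Z D_8$ and related group rings by congruences on $2\times2$ matrices is much older, see \cite{JL91,JP}. Del R\'io and Ruiz \cite{RR} computed large direct products of free groups made of units that are non-trivial in a single component. Dooms, Jespers and Konovalov \cite{DJK} obtained generators for the components $\Ma_2(\Q)$ from Farey symbols. In Section~\ref{secB}, the extraction of elementary matrices from bicyclic units is the method of \cite{RS,JL93}.

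\medskip
\noindent\emph{Notational conventions.}
\begin{enumerate}
\item We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and $o(g)$ is the order of $g$.
\item For a subgroup $X$ of $G$, $\wt X$ is the sum of its elements and $\widehat X=\wt X/|X|$.
\item $F_r$ is the free group of rank $r$, and $D_8$ is the dihedral group of order $8$.
\item $\Gamma(m)$ is the kernel of $\SL_2(\Z)\to\SL_2(\Z/m\Z)$.
\item For an order $\Lambda$ in a semisimple $\Q$-algebra, $\SL_1(\Lambda)$ is the kernel of $\nr$ on $\U(\Lambda)$.
\end{enumerate}

\section{Construction and structure of $H$-units}\label{secA}

\subsection{The construction}

\begin{definition}[{\cite[Definition 10.5]{JJS}}]\label{def}
Let $g,h\in G$ and $Q\le G$, and put $K=\langle g,h,Q\rangle$ and $c=[g,h]$. We call $(g,h,Q)$ a \emph{triple} if $Q$ is normal in $K$, $o(hQ)=2$, and $cQ$ is central in $K/Q$. In that case put
\[
n=o(gQ),\qquad q=|Q|,\qquad m=nq,\qquad s_\pm=\sum_{i=0}^{n-1}(\pm g)^i ,
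\]
and for $(x_1,x_2,y_1,y_2)\in\Q^4$ define
\[
v_{(x_1,x_2,y_1,y_2)}=1+\frac1{2q}\,\wt Q\,(1-c)\bigl(h(x_1s_-+x_2s_+)+y_1s_-+y_2s_+\bigr).
\]
The set $\HH(g,h,Q)$ consists of these elements for the \emph{admissible} quadruples, that is, those in $\Z^4$ satisfying
\begin{gather}
y_1+y_2+ny_1y_2=nx_1x_2,\label{adm1}\\
x_2\pm x_1\in 2q\Z,\qquad y_2\pm y_1\in 2q\Z.\label{adm2}
\end{gather}
\end{definition}

In \cite{JJS} the parameters are printed as non-negative integers. The formula for the inverse shows that both signs are intended, and we allow them. Note that a rational quadruple satisfying \eqref{adm2} already lies in $(q\Z)^4$.

\subsection{$H$-units as matrices}

For even $m$ let
\[
V_m=\bigl\{I+mA\in\SL_2(\Z)\ :\ A=(a_{ij})\in\Ma_2(\Z),\ a_{11}\equiv a_{22},\ a_{12}\equiv a_{21}\!\!\pmod 2\bigr\}.
\]

\begin{proposition}\label{prop}
Let $(g,h,Q)$ be a triple and $N=\langle g^2\rangle Q$. If $c\in\langle g\rangle Q$, then $v_{(x_1,x_2,y_1,y_2)}=1$ for all quadruples. Otherwise the following hold.
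\begin{enumerate}
\item The number $m$ is even, $N$ is normal in $K$, and $K/N\cong D_8$.
\item The element $e=\widehat N(1-c)/2$ is a central idempotent of $\Q K$, and there is a homomorphism $\rho:\Q K\to\Ma_2(\Q)$ that is bijective on $\Q Ke$.
\item $\HH(g,h,Q)=\{u\in\Z K\cap(1+\Q Ke):\det\rho(u)=1\}$, and $\rho$ maps this set bijectively onto $V_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The dihedral section.} Modulo $Q$ the element $c$ is central, so
\[
(g^k)^h\equiv g^kc^k\qquad\text{and}\qquad g\equiv g^{h^2}\equiv gc^2 .
\]
Hence $c^2\in Q$, the element $g^2$ is central modulo $Q$, and $N$ is normal in $K$.

If $c\in Q$, then $\wt Q(1-c)=0$ and we are done. Let $c\notin Q$. Then $g^k$ commutes with $h$ modulo $Q$ only for even $k$. It follows that $n$ is even and, as $cQ$ is central, that $c\in\langle g\rangle Q$ if and only if $c\in N$. Now $1,g^2,\dots,g^{n-2}$ is a transversal of $Q$ in $N$, so
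\[
|N|=m/2\qquad\text{and}\qquad \wt Q\,s_\pm=\wt N(1\pm g).
\]
Since $\wt Q$ and $\wt N$ are central in $\Q K$, the element $v=v_{(x_1,x_2,y_1,y_2)}$ becomes
\begin{equation}\label{key}
v=1+\frac{\wt N(1-c)}{2q}\Bigl((y_2+y_1)+(y_2-y_1)g+(x_2+x_1)h+(x_2-x_1)hg\Bigr).
\end{equation}
If $c\in N$, this gives $v=1$. Let $c\notin N$. Then $gN$ and $hN$ are involutions whose commutator has order $2$. So $K/N\cong D_8$, and its eight elements are the cosets $Nc^ih^jg^k$ with $i,j,k\in\{0,1\}$. This proves (1).

\smallskip
\emph{The matrix.} As $cN$ is a central involution of $K/N$, the element $e$ is a central idempotent. Let $\rho$ be the linear extension of the representation of $K/N$ given by
\[
g\mapsto\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad h\mapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $\rho(c)=-I$ and $\rho(e)=I$. The elements $e,ge,he,hge$ span $\Q Ke$, and $\rho$ sends them to a basis of $\Ma_2(\Q)$. This proves (2).

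Since $\wt N(1-c)/2q=(n/2)e$, formula \eqref{key} shows that $v$ runs through $1+\Q Ke$ as the quadruple runs through $\Q^4$, and that
\begin{equation}\label{matrix}
\rho(v)=I+n\begin{pmatrix}y_2&x_1\\x_2&y_1\end{pmatrix}.
\end{equation}
By \eqref{matrix}, condition \eqref{adm1} says that $\det\rho(v)=1$. By \eqref{key}, the coefficients of $v-1$ on the eight cosets of $N$ are $\pm(y_2\pm y_1)/2q$ and $\pm(x_2\pm x_1)/2q$. So condition \eqref{adm2} says that $v\in\Z K$. This gives the equality in (3).

Finally, \eqref{adm2} holds exactly when the matrix on the right of \eqref{matrix} is $qA$ for an integral $A$ with $a_{11}\equiv a_{22}$ and $a_{12}\equiv a_{21}\pmod2$. Thus $\rho$, which is injective on $1+\Q Ke$, maps $\HH(g,h,Q)$ onto $V_m$.
\end{proof}

\subsection{The isomorphism type}

We use three classical facts. First, $\Gamma(2)=F\times\{\pm I\}$ with $F$ free of rank $2$ \cite{Sanov}. Second, $[\SL_2(\Z):\Gamma(m)]=m^3\prod_{p\mid m}(1-p^{-2})$, see \cite{Newman}. Third, a subgroup of index $d$ in $F_2$ is free of rank $1+d$ (Schreier).

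\begin{lemma}\label{lem}
Let $m$ be even and $d=\frac{m^3}{6}\prod_{p\mid m}(1-p^{-2})$. Then $V_m$ is a subgroup of index $2$ in $\Gamma(m)$. Moreover $V_2\cong F_3\times C_2$, and $V_m\cong F_{1+d}$ for $m>2$.
\end{lemma}

\begin{proof}
If $I+mA\in\Gamma(m)$, then taking determinants gives $\operatorname{tr}A=-m\det A$. So the congruence $a_{11}\equiv a_{22}\pmod 2$ is automatic. Since $(I+mA)(I+mB)=I+m(A+B+mAB)$, the map
\[
\Gamma(m)\to\Z/2\Z,\qquad I+mA\mapsto a_{12}+a_{21}
\]
is a homomorphism with kernel $V_m$. It is onto, as $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$ maps to $1$. Hence $[\Gamma(m):V_m]=2$ and $[\Gamma(2):V_m]=2d$.

If $m>2$, then $-I\notin V_m$, so $V_m$ embeds in $\Gamma(2)/\{\pm I\}\cong F_2$ with index $d$. If $m=2$, then $-I\in V_2$, so $V_2=(V_2\cap F)\times\{\pm I\}$ with $V_2\cap F$ of index $2$ in $F$. Schreier's formula finishes both cases.
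\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $c\in\langle g\rangle Q$, then $\HH(g,h,Q)=\{1\}$ by Proposition~\ref{prop}, and all assertions hold.

Otherwise $\rho$ is a multiplicative bijection from $1+\Q Ke=1-e+\Q Ke$ onto $\Ma_2(\Q)$. The preimage $S$ of $\SL_2(\Q)$ under this bijection is a subgroup of $\U(\Q G)$. It is perfect, because $\SL_2(\Q)$ is, so the reduced norm of $\Q G$ is trivial on it. By Proposition~\ref{prop} and Lemma~\ref{lem}, $\HH(g,h,Q)$ is a subgroup of $S$ contained in $\Z G$ and isomorphic to $V_m$. It therefore lies in $\SL_1(\Z G)$, is non-trivial and finitely generated, and has the stated isomorphism type. The inverse of a matrix in $\SL_2$ is obtained by exchanging the diagonal entries and negating the other two. By \eqref{matrix}, this is the formula in (1).
\end{proof}

\begin{remark}
In the non-trivial case Proposition~\ref{prop} also gives the concrete description
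\[
\HH(g,h,Q)=\SL_1(\Z K)\cap(1-e+\Q Ke)
\]
of \cite[Theorem 10.8]{JJS}, and shows that this group is normal in $\U(\Z K)$. Since $e$ is determined by $K$ and $N$, we have $\HH(g,h,Q)=\HH(g,h,N)$. So the group depends only on the section $K/N\cong D_8$, and triples with $o(gQ)>2$ produce no further units.
\end{remark}

\section{$H$-units and bicyclic units generate a subgroup of finite index}\label{secB}

We need the following standard results on orders. All predate the $H$-units, and (c) and (d) are the same external inputs as in \cite{JJS}.
\begin{enumerate}
\item[(a)] Two orders in a finite-dimensional semisimple $\Q$-algebra have commensurable unit groups \cite[Lemma 4.6.9]{JdR}.
\item[(b)] If $\Lambda$ is an order in a number field or in a totally definite quaternion algebra, then $\SL_1(\Lambda)$ is finite. Indeed, it is a discrete subgroup of a compact group.
\item[(c)] (Bass, Vaserstein, Liehl, Venkataramana; see \cite[Theorem 11.2.3]{JdR}.) Let $\OO$ be an order in a finite-dimensional division $\Q$-algebra $D$, let $r\ge2$, and suppose that $\Ma_r(D)$ is not exceptional. For each integer $z\ge1$, the elementary matrices with off-diagonal entry in $z\OO$ generate a subgroup of finite index in $\SL_1(\Ma_r(\OO))$.
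\item[(d)] (Bass--Milnor; see \cite[Theorem 11.1.2]{JdR}.) The images of the Bass units generate a subgroup of finite index in $K_1(\Z G)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Put $W=\langle\Bic(G),\HH(G)\rangle$. Bicyclic units are unipotent, so $W\le\SL_1(\Z G)$ by Theorem~\ref{thmA}. For each primitive central idempotent $e$ of $\Q G$ we find an order $\Lambda_e$ in $\Q Ge$, and a subgroup $W_e$ of finite index in $\SL_1(\Lambda_e)$, such that $1-e+W_e\subseteq W$. Then $W$ contains $\prod_eW_e$, and the first assertion follows from (a), applied to $\Z G$ and $\prod_e\Lambda_e$.

\smallskip
\emph{Case 1: $\Q Ge$ is a division algebra.} It is not exceptional, so by (b) we may take any order and $W_e$ trivial.

\smallskip
\emph{Case 2: $\Q Ge\cong\Ma_2(\Q)$.} Finite subgroups of $\GL_2(\Q)$ are cyclic or dihedral and have no element of order $8$. So the non-abelian $2$-group $Ge$ is $D_8$. Let $Q$ be the kernel of $G\to Ge$, and let $g,h\in G$ map to non-commuting involutions. Then $(g,h,Q)$ is a triple with $K=G$, $N=Q$ and $[g,h]\notin\langle g\rangle Q$. As $\Q[G/Q]$ has only one non-commutative component, $e$ is the idempotent of Proposition~\ref{prop}. Identifying $\Q Ge$ with $\Ma_2(\Q)$ through $\rho$, we take $\Lambda_e=\Ma_2(\Z)$ and $W_e=V_m$.

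\smallskip
\emph{Case 3: $\Q Ge\cong\Ma_r(D)$ is not exceptional and $r\ge2$.} We first show that $Ge$ has a non-central involution. Suppose not. The centre of $\Q Ge$ is a field, so $-e$ is then the only involution of $Ge$. The non-abelian $2$-group $Ge$ is therefore generalised quaternion, generated by $a,b$ with $a^{2^k}=b^2=-e$ and $a^b=a^{-1}$. These relations make $\Q Ge$ a quotient of the division subring $\Q(\zeta)+\Q(\zeta)\mathbf j$ of Hamilton's quaternions, where $\zeta\in\mathbb C$ has order $2^{k+1}$. This contradicts $r\ge2$.

Choose $t\in G$ such that $te$ is a non-central involution. Then $f=(1+t)e/2$ is an idempotent different from $0$ and $e$, and
\[
(1-t)e=2(e-f),\qquad \wt te=o(t)f .
\]
Identify $\Q Ge$ with $\Ma_r(D)$ so that $f=E_{11}+\dots+E_{ll}$, where the $E_{ij}$ are the matrix units and $0<l<r$. Choose an order $\OO$ in $D$ and an integer $w\ge1$ with $w\Ma_r(\OO)\subseteq\Z G$. Put $y=2w\,o(t)$.

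The maps $\alpha\mapsto1+(1-t)\alpha\wt t$ and $\alpha\mapsto1+\wt t\alpha(1-t)$ turn sums into products, so they send $\Z G$ into $\Bic(G)$. Taking $\alpha=w\lambda E_{ij}$ with $\lambda\in\OO$, we get
\[
1+y\lambda E_{ij}\in\Bic(G)\qquad\text{whenever } j\le l<i \text{ or } i\le l<j .
\]
If distinct indices $i,j$ lie in the same one of the blocks $\{1,\dots,l\}$ and $\{l+1,\dots,r\}$, take $p$ in the other block. Then
\[
1+y^2\lambda E_{ij}=[\,1+y\lambda E_{ip},\,1+yE_{pj}\,]\in\Bic(G).
\]
By (c) we may take $\Lambda_e=\Ma_r(\OO)$, and for $W_e$ the group generated by the elementary matrices with off-diagonal entry in $y^2\OO$. This proves the first assertion.

\smallskip
For the second, the reduced norm on $\U(\Z G)$ factors through $K_1(\Z G)$. By (d), $\nr(\mathcal B(G))$ therefore has finite index in $\nr(\U(\Z G))$. So $\langle\mathcal B(G),\HH(G)\rangle$ has an image of finite index under $\nr$, and it contains the subgroup $W$ of finite index in the kernel. Hence it has finite index in $\U(\Z G)$.
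\end{proof}

\end{document}
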